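\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Sum}{Sum}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Factoring integers in computable domains]{The Factorization of Integers in Computable UFDs and Euclidean Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dzhafarov and Mileti showed that any $\Pi^0_2$ set of integer primes can be the set of those that stay prime in a computable UFD extending $\Z$. We show that the ring can be taken to be a Euclidean domain of real algebraic numbers. More generally, we determine exactly how the integers can factor, multiplicities included, in a computable UFD and in a computable PID. The two answers differ, and everything possible in a PID is possible in a Euclidean domain of real algebraic numbers. We also find the exact cost of asking for more: a computable Euclidean function allows precisely the $\omega$-c.e.\ sets of primes, and a subring of a number field allows precisely the d.c.e.\ sets.
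\end{abstract}

\maketitle

\section{Introduction}

When $\Z$ is enlarged, an ordinary prime may stay prime, split, ramify, or become a unit. In the ring of integers of a number field, an algorithm tells us which of these happens. In an arbitrary computable ring there may be no such algorithm, and one can ask which behaviors are then possible. This paper answers that question for UFDs, PIDs, and Euclidean domains. We refer to \cite{Soare} for computability theory and the arithmetical hierarchy.

\begin{definition}
A ring is {\em computable} if its elements form a computable subset of $\N$ and its operations are computable. A {\em Euclidean function} on an integral domain $A$ is a function $\varphi \colon A \setminus \{0\} \to \N$ such that, for all nonzero $a,b$ with $b \nmid a$, some $q \in A$ satisfies $\varphi(a-qb) < \varphi(b)$. It is {\em monotone} if $\varphi(a) \leq \varphi(ab)$ for all nonzero $a,b$. A domain with a Euclidean function, computable or not, is a {\em Euclidean domain}.
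\end{definition}

An infinite computably enumerable (c.e.) subring of a computable ring becomes a computable ring when we code its elements by their positions in an injective enumeration. All of our examples arise in this way. In particular, a {\em computable ring of real algebraic numbers} will mean a c.e.\ subring of the computable field of real algebraic numbers.

Let $p_0,p_1,p_2,\dots$ be $2,3,5,\dots$. For an integral domain $A \supseteq \Z$, write
\[
P(A) = \{i \in \N : p_i \text{ is prime in } A\}.
\]
If $A$ is computable, then counting quantifiers shows that $P(A)$ is $\Pi^0_2$. Our starting point is the converse.

\begin{theorem}[Dzhafarov and Mileti \cite{DM}] \label{t:DM}
Every $\Pi^0_2$ set is $P(A)$ for some computable UFD $A \supseteq \Z$.
\end{theorem}

Related work has gone in several directions. Evron, Mileti, and Ratliff-Crain \cite{EMR} separated the complexity of primes from that of irreducibles, necessarily outside of UFDs, and Greenberg and Melnikov \cite{GM} studied chains of proper divisors. Schrieber \cite{Schrieber} and Downey and Kach \cite{DK} studied the complexity of Euclidean functions. The latter paper obtains $\Pi^0_2$-completeness for a related set, the first level of Motzkin's hierarchy above the units. We know of no earlier strengthening of Theorem \ref{t:DM} itself.

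The ring built in \cite{DM} has infinite transcendence degree, and it is built by adjoining factors of $p_i$ that are not comaximal. Neither feature is needed.

\begin{theorem} \label{t:Euclid}
Let $Q$ be a $\Pi^0_2$ set. There is a computable Euclidean domain $A$ of real algebraic numbers in which $p_i$ is prime when $i \in Q$, and is a product of two nonassociate primes when $i \notin Q$.
\end{theorem}

As observed in \cite{DM}, the map $i \mapsto p_i$ is computable in any computable presentation of $A$. Taking $Q$ to be $\Pi^0_2$-complete therefore gives a Euclidean domain of real algebraic numbers whose primes are $\Pi^0_2$-complete in every computable presentation.

The set $P(A)$ records only a small part of the way that integers factor in $A$. Our main theorem describes all of it.

\begin{definition}
A {\em pattern} is a function $m \colon \N \times \N^+ \to \N$ such that each set $E_i = \{e : m(i,e) > 0\}$ is finite. A UFD $A \supseteq \Z$ {\em realizes} $m$ if, for all $i$ and $e$, exactly $m(i,e)$ primes of $A$ (up to associates) occur with exponent exactly $e$ in the factorization of $p_i$.
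\end{definition}

Thus $E_i = \emptyset$ says that $p_i$ is a unit. Distinct $p_i$ are comaximal, so the pattern determines the shape of the factorization of every integer. For a finite set $F \subseteq \N^+$, let $\Sum(F)$ be the set of nonempty sums of elements of $F$, with repetitions allowed, and let $\Mult(F)$ be the set of positive multiples of elements of $F$. Consider the following conditions on a pattern, where finite sets are given by canonical indices.
\begin{itemize}
\item[(C)] $\{(i,e,n) : m(i,e) \geq n\}$ is $\Sigma^0_2$.
\item[(S)] $\{(i,F) : E_i \subseteq \Sum(F)\}$ is c.e.
\item[(M)] $\{(i,F) : E_i \subseteq \Mult(F)\}$ is c.e.
\end{itemize}

\begin{theorem} \label{t:Main}
Let $m$ be a pattern.
\begin{enumerate}
\item A computable UFD realizes $m$ if and only if $m$ satisfies {\rm (C)} and {\rm (S)}.
\item The following are equivalent:
\begin{enumerate}
\item A computable PID realizes $m$.
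\item A computable Euclidean domain of real algebraic numbers realizes $m$.
\item $m$ satisfies {\rm (C)} and {\rm (M)}.
\end{enumerate}
\end{enumerate}
\end{theorem}

Theorem \ref{t:Euclid} is the case where every $E_i$ is $\{1\}$, and $m(i,1)$ is $1$ for $i \in Q$ and $2$ for $i \notin Q$. Once exponents are allowed, UFDs and PIDs behave differently.

\begin{corollary}
Some pattern is realized by a computable UFD but by no computable PID.
\end{corollary}

\begin{proof}
Let $X$ be c.e.\ and noncomputable. Take the pattern in which $p_i$ has the shape $\pi^5$ for $i \in X$ and $\pi^2\rho^3$ for $i \notin X$. It is $\Delta^0_2$, so (C) holds. Since $5 = 2+3$, we have $E_i \subseteq \Sum(F)$ exactly when $\{2,3\} \subseteq \Sum(F)$, or $i \in X$ and $5 \in \Sum(F)$. This gives (S). But $E_i \subseteq \Mult(\{2,3\})$ exactly when $i \notin X$, so (M) fails.
\end{proof}

One might hope to improve Theorem \ref{t:Euclid} by making the Euclidean function computable, or by staying inside a single number field. Both are impossible, and we can say exactly what remains. A set is {\em d.c.e.}\ if it is a difference of two c.e.\ sets. It is {\em $\omega$-c.e.}\ if it has a computable approximation whose number of changes at $i$ is bounded by a computable function of $i$.

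\begin{theorem} \label{t:Limits}
The sets $P(A)$, where $A \supseteq \Z$ ranges over the computable UFDs
\begin{enumerate}
\item having a computable Euclidean function, are exactly the $\omega$-c.e.\ sets;
\item having a computable monotone Euclidean function, are exactly the $\Pi^0_1$ sets;
\item that embed in a number field, are exactly the d.c.e.\ sets.
\end{enumerate}
\end{theorem}

The same construction shows that being a UFD is a $\Pi^0_4$-complete property of computable rings, as is being a PID (Corollary \ref{c:Index}).

We keep the basic strategy of \cite{DM}, which is to split $p_i$ and, if the splitting turns out to be unwanted, to invert one of the factors. Carrying this out with algebraic numbers raises two problems. First, an extension chosen to split one prime may ramify others, and ramification can be irreversible: once $p_j$ is a unit times a square, it will never be prime again. Second, rings of integers of number fields need not be UFDs. We therefore give up unique factorization at the finite stages and keep track of valuations instead. Each stage adjoins a root of one polynomial that does three jobs. It splits and ramifies finitely many primes as instructed, it leaves an unramified place above every other prime, and it supplies a greatest common divisor of the form $a - qb$ for one pair $a,b$. The limit is then a PID of stable range one, and the fact that such a ring is Euclidean goes back to Estes and Ohm \cite{EO}.

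Section \ref{s:Nec} proves that the conditions in Theorem \ref{t:Main} are necessary. Section \ref{s:Sched} turns them into stage-by-stage instructions, Section \ref{s:Field} finds the polynomial, and Section \ref{s:Con} builds the rings. Section \ref{s:Lim} proves Theorem \ref{t:Limits}.

\section{Recognizing a Factorization} \label{s:Nec}

Saying directly that $p_i$ has $n$ prime factors of exponent $e$ takes three quantifiers, because primality is $\Pi^0_2$. To obtain (C), we avoid naming the primes.

\begin{proposition} \label{p:Nec}
If a computable UFD $A$ realizes $m$, then $m$ satisfies {\rm (C)} and {\rm (S)}. If $A$ is a PID, then $m$ also satisfies {\rm (M)}.
\end{proposition}

\begin{proof}
For nonzero $x,z \in A$, let $\Psi(x,z)$ say that some prime has exponent exactly $1$ in $x$ and does not divide $z$. We claim that
\[
\neg \Psi(x,z) \Longleftrightarrow (\exists b,c,d)[x = b^2c^3d \wedge d \mid z].
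\]
If the right side holds, then a prime of exponent $1$ in $x$ divides $d$, and hence $z$. If $\Psi(x,z)$ fails, let $d$ be a suitable unit times the product of the primes of exponent $1$ in $x$, and use that every integer greater than $1$ is a sum of $2$'s and $3$'s. Thus $\Psi$ is $\Pi^0_1$.

For $n \geq 1$, we have $m(i,e) \geq n$ if and only if there are $x_1,\dots,x_n,y \in A$ with
\[
p_i = (x_1 \cdots x_n)^e y \quad \text{and} \quad \Psi\Big(x_j,\ y \prod_{k \neq j} x_k\Big) \text{ for all } j.
\]
Indeed, the primes witnessing these instances of $\Psi$ are pairwise nonassociate and have exponent $e$ in $p_i$. Conversely, $n$ such primes can serve as the $x_j$. This proves (C).

Comparing exponents shows that $E_i \subseteq \Sum(F)$ if and only if $p_i = u\prod_{f \in F} x_f^f$ for a unit $u$ and some $x_f \in A$. This is a $\Sigma^0_1$ condition, so (S) holds. Likewise, $E_i \subseteq \Mult(F)$ if and only if there is such an expression in which no two of the $x_f$ share a prime factor. In a PID this says that they are pairwise comaximal, which is again $\Sigma^0_1$.
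\end{proof}

\section{Approximating a Factorization} \label{s:Sched}

Our constructions begin to work on $p_i$ at stage $i$. From then on they keep a finite list of tentative prime factors of $p_i$, each of which is either carried over from the previous stage or split off from earlier factors. We first describe these lists without reference to a ring. A {\em label} is a pair $\ell = (e,n) \in \N^+ \times \N^+$, and we write $e(\ell) = e$.

\begin{definition}
A {\em schedule} gives, computably in $i$ and $s \geq i$, the following:
\begin{itemize}
\item A finite set $L_{i,s}$ of labels, with $L_{i,i} = \{(1,1)\}$.
\item A matrix $M_{i,s}$ with entries $c(\ell,k) \in \N$, for $\ell \in L_{i,s+1}$ and $k \in L_{i,s}$, such that $e(\ell) = \sum_k c(\ell,k)e(k)$. If $\ell$ already belongs to $L_{i,s}$, then row $\ell$ has a $1$ in column $\ell$ and zeros elsewhere. Otherwise we call $\ell$ {\em new} at this step.
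\end{itemize}
We call $k$ a {\em parent} of $\ell$ if $c(\ell,k) > 0$. Let $L_i$ be the set of labels that lie in $L_{i,s}$ for all large $s$; these are the {\em permanent} labels. The schedule is {\em simple} if every label has exactly one parent at each step. It is {\em settled} if, for each $i$, the set $L_i$ is finite and at all large steps the parents of new labels are permanent. A {\em schedule for $m$} is a settled schedule with $L_i = \{(e,n) : 1 \leq n \leq m(i,e)\}$ for all $i$.
\end{definition}

We will use the standard fact that a $\Sigma^0_2$ set $W$ has, uniformly, a computable sequence of finite sets $C_s$ such that $x \in W$ if and only if $x \in C_s$ for all large $s$.

\begin{proposition} \label{p:Sched}
If $m$ satisfies {\rm (C)} and {\rm (S)}, then there is a schedule for $m$. If $m$ satisfies {\rm (C)} and {\rm (M)}, then there is a simple schedule for $m$.
\end{proposition}

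\begin{proof}
Let $\cl$ denote $\Sum$ in the first case and $\Mult$ in the second. For finite $F$, put $B(F) = \{f \in F : f \notin \cl(F \setminus \{f\})\}$. This is the set of elements of $\cl(F)$ that are not generated by smaller elements of $\cl(F)$. Hence $B(F)$ depends only on $\cl(F)$, and $\cl(B(F)) = \cl(F)$ by induction.

We work uniformly in $i$. Computably list all $F$ with $E_i \subseteq \cl(F)$ as $G_i,G_{i+1},\dots$, allowing repetitions; $\{1\}$ is one such set. Let $F_i = \{1\}$, and let
\[
F_{s+1} = \begin{cases} B(G_s) & \text{if } G_s \subseteq \cl(F_s), \\ F_s & \text{otherwise.} \end{cases}
\]
Then $E_i \subseteq \cl(F_{s+1}) \subseteq \cl(F_s)$ for all $s$. Some $G_s$ equals $E_i$. For every $t$ greater than this $s$ we have $\cl(F_t) = \cl(E_i)$, and hence $F_t = B(E_i) \subseteq E_i$.

By (C), we can compute finite sets $C_s$ of labels, with $C_i = \emptyset$, such that $(e,n) \in C_s$ for all large $s$ if and only if $n \leq m(i,e)$. Let
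\[
L_{i,s} = (F_s \times \{1\}) \cup \{\ell \in C_s : e(\ell) \in \cl(F_s)\}.
\]
The permanent labels are exactly those $(e,n)$ with $n \leq m(i,e)$. Every $\ell \in L_{i,s+1}$ has $e(\ell) \in \cl(F_s)$, so when $\ell$ is new we can choose its row with all parents in $F_s \times \{1\}$. If $\cl = \Mult$, then one parent suffices. For large $s$ these parents are permanent, so the schedule is settled.
\end{proof}

The next lemma shows that labels which are not permanent leave no trace. Given $\mathbf{u} \in \Z^{L_{i,s}}$ and $t \geq s$, write $\mathbf{u}^t = M_{i,t-1} \cdots M_{i,s}\mathbf{u}$. We compare vectors coordinatewise. We write $\mathbf{e}$ for the vector with coordinates $e(\ell)$, and $\delta_\ell$ for the standard basis vectors.

\begin{lemma} \label{l:Limit}
Fix a settled schedule. For $\mathbf{u} \in \Z^{L_{i,s}}$, the restriction of $\mathbf{u}^t$ to $L_i$ is constant for large $t$. Call this value $\lambda_{i,s}(\mathbf{u})$.
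\begin{enumerate}
\item Each $\lambda_{i,s}$ is a homomorphism with $\lambda_{i,s}(\mathbf{e}) = \mathbf{e}$ and $\lambda_{i,t}(\mathbf{u}^t) = \lambda_{i,s}(\mathbf{u})$. For large $s$, it is just restriction to $L_i$.
\item We have $\lambda_{i,s}(\mathbf{u}) \geq 0$ if and only if $\mathbf{u}^t \geq 0$ for some $t$, and this holds if and only if $\mathbf{u}^t \geq 0$ for all large $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $t_0 \geq s$ such that, from $t_0$ on, all permanent labels are present and all parents of new labels are permanent. A coordinate does not change while its label is present, and $M_{i,t}\mathbf{e} = \mathbf{e}$. This gives the first assertion and (1).

The matrices are nonnegative, so if one $\mathbf{u}^t$ is nonnegative, then so are all later ones and so is $\lambda_{i,s}(\mathbf{u})$. Suppose conversely that $\lambda_{i,s}(\mathbf{u}) \geq 0$. Whenever a label is new after $t_0$, it receives a nonnegative combination of permanent coordinates. Each of the finitely many labels in $L_{i,t_0} \setminus L_i$ is absent at some later stage. So for large $t$, every label in $L_{i,t}$ is permanent or was new after $t_0$, and hence $\mathbf{u}^t \geq 0$.
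\end{proof}

\section{Extending a Number Field} \label{s:Field}

By a {\em place} of a number field $K$ we mean a finite place, viewed as a surjective valuation $v \colon K^\times \to \Z$. We write $K_v$ for the completion. If $w$ lies over $v$ with ramification index $r$, then $w$ restricts to $rv$ on $K$. Rings of integers, the places over a given prime, and the values of these places can all be computed \cite[Chapters 4 and 6]{Cohen}.

In addition to Hensel's Lemma, we use two facts from \cite[Sections II.6 and II.8]{Neukirch}.
\begin{itemize}
\item If $f \in K[X]$ is irreducible with root $\theta$, then the places of $K(\theta)$ over $v$ correspond to the irreducible factors of $f$ over $K_v$. The completion at such a place is obtained by adjoining to $K_v$ a root of the corresponding factor.
\item If the Newton polygon of a polynomial over $K_v$ has a side of slope $-\mu$ and horizontal length $r$, then the polynomial has a factor of degree $r$ over $K_v$ whose roots all have valuation $\mu$.
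\end{itemize}

Prescribing an extension at finitely many places is classical (see Krull \cite{Krull}), as is finding algebraic units that satisfy congruences (see Cantor and Roquette \cite{CR}). We also need to control ramification at all of the remaining places at once. We achieve this by leaving a long gap among the coefficients of the defining polynomial.

\begin{proposition} \label{p:Field}
Let $K \subseteq \mathbb{R}$ be a number field, let $T$ be a finite set of places of $K$, let $v_* \notin T$ be another place, and let $\kappa \in \N^+$. For each $v \in T$, suppose that we are given $z_v \in K$ with $v(z_v) \geq 0$, and a possibly empty list $r_{v,1},\dots,r_{v,n_v}$ of positive integers. There is a real algebraic number $\theta \notin K$ with the following properties.
\begin{enumerate}
\item Over each $v \in T$ there are distinct places $w_{v,1},\dots,w_{v,n_v}$ of $K(\theta)$ such that $w_{v,j}$ has ramification index $r_{v,j}$ and $w_{v,j}(\theta - z_v) \geq \kappa r_{v,j}$.
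\item Over each $v \notin T \cup \{v_*\}$ there is an unramified place $w$ of $K(\theta)$ with $w(\theta) = 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $d \geq 1$ with $\sum_j r_{v,j} \leq d$ for all $v \in T$, and let $N = 2d+3$. Add to $T$ every place outside $T \cup \{v_*\}$ of residue characteristic at most $N$, with $z_v = 1$ and the one-term list $1$. For these places (1) implies (2), so it is enough to treat the enlarged $T$.

For $v \in T$, fix $\pi_v \in K$ with $v(\pi_v) = 1$, and let
\[
H_v(Y) = \prod_{j=1}^{n_v} \left(Y^{r_{v,j}} - \pi_v^{(\kappa+j)r_{v,j}+1}\right).
\]
The roots of the $j$th factor have valuation $\mu_{v,j} = \kappa + j + 1/r_{v,j}$, and these numbers are distinct for distinct $j$. Fix a positive integer $D$ greater than every $v(H_v(0))$. Since the class group is finite, there is $c \in \OO_K$ with $v(c) \geq D$ for $v \in T$ and $v(c) = 0$ for all other $v$. By the Chinese Remainder Theorem, choose $g = g_0 + g_1X + \dots + g_dX^d \in \OO_K[X]$ such that:
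\begin{enumerate}
\item[(a)] $g(X) \equiv H_v(X - z_v) \pmod{\pi_v^D}$ in the valuation ring of each $v \in T$.
\item[(b)] $v_*(g_j) \geq 1$ for all $j$, and $v_*(g_0) = 1$.
\item[(c)] For each $v \notin T \cup \{v_*\}$, either $v(g_0) = 0$ or $v(g_1) = 0$.
\end{enumerate}
To arrange (c), first choose $g_1 \neq 0$. Then also require $g_0 \equiv 1$ at the finitely many places outside $T \cup \{v_*\}$ where $g_1$ is not a unit. Now let
\[
f(X) = cX^N + g(X).
\]
By (b), $f$ is Eisenstein at $v_*$, so it is irreducible over $K$. Its degree is odd and greater than $1$, so it has a real root $\theta \notin K$.

Let $v \in T$. Then $f(z_v + Y)$ has $v$-integral coefficients and is congruent to $H_v(Y)$ modulo $\pi_v^D$. The Newton polygon of the monic polynomial $H_v$ descends to height $0$ and lies entirely below height $D$. Hence its sides are exactly the sides of negative slope of the Newton polygon of $f(z_v+Y)$. So for each $j$, the polynomial $f(z_v+Y)$ has a factor of degree $r_{v,j}$ over $K_v$ whose roots have valuation $\mu_{v,j}$. As $\mu_{v,j}$ has denominator $r_{v,j}$ in lowest terms, this factor is irreducible and defines a totally ramified extension of $K_v$. The corresponding place $w_{v,j}$ satisfies $w_{v,j}(\theta - z_v) = r_{v,j}\mu_{v,j} > \kappa r_{v,j}$. This proves (1).

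Now let $v \notin T \cup \{v_*\}$, and use bars for reduction at $v$. The polynomial $\bar f$ has degree $N$. Consider
\[
h = N\bar f - X\bar f' = \sum_{j=0}^{d} (N-j)\bar g_jX^j.
\]
The residue characteristic exceeds $N$, so $h \neq 0$ by (c). A root of $\bar f$ of multiplicity $n \geq 2$, in the algebraic closure of the residue field, is a root of $h$ of multiplicity at least $n - 1 \geq n/2$. Thus the multiple roots of $\bar f$ have total multiplicity at most $2d$. It follows that $\bar f$ has at least three simple roots, and so it has a nonzero simple root. By Hensel's Lemma, the minimal polynomial of this root lifts to an irreducible factor of $f$ over $K_v$. The corresponding place $w$ is unramified and has $w(\theta) = 0$.
\end{proof}

\section{Construction and Verification} \label{s:Con}

\subsection*{The Euclidean domain}
Fix a simple schedule, which for now need not be settled. We computably build real number fields $K_0 \subseteq K_1 \subseteq \cdots$ and sets $V_s$ of places of $K_s$, where each $V_s$ is specified by its complement, which is finite and nonempty. Let
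\[
A_s = \{x \in K_s : v(x) \geq 0 \text{ for all } v \in V_s\}.
\]
We maintain the following at every stage $s$.
\begin{enumerate}
\item[(I1)] For $i \leq s$, the places in $V_s$ over $p_i$ are indexed bijectively as $w_{i,s,\ell}$ for $\ell \in L_{i,s}$, and $w_{i,s,\ell}(p_i) = e(\ell)$.
\item[(I2)] For $i > s$, the set $V_s$ contains a place over $p_i$, and $v(p_i) = 1$ for every such $v \in V_s$.
\end{enumerate}

Let $K_0$ be generated by the real root of $X^3 - X - 1$. This polynomial has discriminant $-23$, is irreducible modulo $2$, and is congruent to $(X-3)(X-10)^2$ modulo $23$. So $p_0 = 2$ is inert, there is just one ramified place, and there is also an unramified place over $23$. Let $V_0$ consist of all of the unramified places. Then (I1) and (I2) hold.

Fix a computable list of pairs of real algebraic numbers in which every pair occurs infinitely often. Suppose that we have $K_s$ and $V_s$. Let $(a,b)$ be the $s$th pair if both of its entries are nonzero elements of $A_s$, and let $(a,b) = (1,1)$ otherwise. We say that $(a,b)$ is {\em treated} at stage $s$. Apply Proposition \ref{p:Field} to $K_s$ with the following data.
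\begin{itemize}
\item $T$ is the set of $v \in V_s$ that lie over one of $p_0,\dots,p_s$ or have $v(ab) > 0$. The place $v_*$ is any place outside $V_s$, and $\kappa > v(b)$ for all $v \in T$.
\item $z_v = a$ if $v(a) \leq v(b)$, and $z_v = b$ otherwise.
\item The list for $v = w_{i,s,k}$ has one entry $c(\ell,k)$ for each $\ell \in L_{i,s+1}$ whose parent is $k$. Every other $v \in T$ has the one-term list $1$.
\end{itemize}
We can find a suitable $\theta = \theta_s$ by searching. Indeed, for a given candidate, property (2) is automatic except at a finite set of places that we can compute, so both properties are decidable.

Let $K_{s+1} = K_s(\theta_s)$. To form $V_{s+1}$, take the places $w_{v,j}$, together with all places $w$ over $V_s \setminus T$ that are unramified over $K_s$ and have $w(\theta_s) = 0$. By (I2) and Proposition \ref{p:Field}, for each $i > s$ we have taken at least one place over $p_i$, and all of those taken are unramified over $\Q$. Discard all but one of those over $p_{s+1}$, and give it the label $(1,1)$. For $i \leq s$, let $w_{i,s+1,\ell}$ be the place over $w_{i,s,k}$ that corresponds to the entry $c(\ell,k)$. Its value at $p_i$ is $c(\ell,k)e(k) = e(\ell)$. Thus (I1) and (I2) persist. The complement of $V_{s+1}$ is finite, and it contains the places over $v_*$.

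Every place in $V_{s+1}$ lies over one in $V_s$, so $A_s \subseteq A_{s+1}$. Let $A = \bigcup_s A_s$ and $K = \bigcup_s K_s$. The $A_s$ are uniformly computable sets, so $A$ is a computable ring of real algebraic numbers. Every pair of nonzero elements of $A$ is treated at infinitely many stages.

\begin{lemma} \label{l:GCD}
If $(a,b)$ is treated at stage $s$, then for every $w \in V_{s+1}$ we have
\[
w(\theta_s) = \min\{w(a),w(b)\} \quad \text{and} \quad w(\theta_s - a) \geq w(b).
\]
Hence, in $A_{s+1}$, the element $\theta_s$ divides both $a$ and $b$, and has the form $a - qb$.
\end{lemma}

\begin{proof}
If $w$ does not lie over $T$, then $w(a) = w(b) = w(\theta_s) = 0$ and both claims are clear. If $w$ lies over $v \in T$, then $w(\theta_s - z_v) > w(b) \geq w(z_v)$. So $w(\theta_s) = w(z_v)$, which is the required minimum. If $z_v = a$, we already have the second claim. If not, then $w(\theta_s) = w(b) < w(a)$, and so $w(\theta_s - a) = w(b)$.
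\end{proof}

Suppose now that the schedule is settled. For $x \in K_s^\times$ and $i \leq s$, let $\mathbf{u}_{i,s}(x) \in \Z^{L_{i,s}}$ have coordinates $w_{i,s,\ell}(x)$. Our choice of ramification indices gives $\mathbf{u}_{i,s+1}(x) = M_{i,s}\mathbf{u}_{i,s}(x)$. By Lemma \ref{l:Limit}, we obtain homomorphisms
\[
\nu_i \colon K^\times \to \Z^{L_i}, \qquad \nu_i(x) = \lambda_{i,s}(\mathbf{u}_{i,s}(x)),
\]
where $s \geq i$ is any stage with $x \in K_s$.

\begin{lemma} \label{l:Member}
Let $x \in K^\times$. Then $\nu_i(x) = 0$ for all but finitely many $i$, and $x \in A$ if and only if $\nu_i(x) \geq 0$ for all $i$.
\end{lemma}

\begin{proof}
Fix $s$ with $x \in K_s$, and $j \geq s$ such that $x$ is a unit at all places of $K_s$ over the $p_i$ with $i > j$. The same is true in every $K_t$ with $t \geq s$, so $\nu_i(x) = 0$ for $i > j$. For $t \geq j$, we have $x \in A_t$ exactly when $\mathbf{u}_{i,t}(x) \geq 0$ for all $i \leq j$. Now apply Lemma \ref{l:Limit}(2) to these finitely many $i$.
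\end{proof}

\begin{theorem} \label{t:BuildEuclid}
If the simple schedule is settled, then $A$ is a Euclidean domain. Moreover, each $p_i$ is a unit times $\prod_{\ell \in L_i} \pi_\ell^{e(\ell)}$ for pairwise nonassociate primes $\pi_\ell$ of $A$.
\end{theorem}

\begin{proof}
For nonzero $x \in A$, let $\Omega(x) \in \N$ be the sum of all coordinates of all of the $\nu_i(x)$. Then $\Omega(xy) = \Omega(x) + \Omega(y)$, and Lemma \ref{l:Member} shows that $\Omega(x) = 0$ exactly when $x$ is a unit. Let $a,b \in A$ be nonzero with $b \nmid a$, and treat $(a,b)$ at stage $s$. Then $\theta_s = a - qb$ divides $b$. It is not an associate of $b$, because it divides $a$. Thus $\Omega(\theta_s) < \Omega(b)$, and $\Omega$ is a Euclidean function.

Let $\ell \in L_i$. Fix $s$ so large that $\lambda_{i,t}$ is restriction for all $t \geq s$. By the Chinese Remainder Theorem, there is a nonzero $x \in \OO_{K_s} \subseteq A$ with $\mathbf{u}_{i,s}(x) = \delta_\ell$. Treat $(x,p_i)$ at a stage $t \geq s$, and let $\pi_\ell = \theta_t$. By Lemma \ref{l:GCD}, we have $\nu_i(\pi_\ell) = \min\{\delta_\ell,\mathbf{e}\} = \delta_\ell$. Since $\pi_\ell \mid p_i$, we have $\nu_j(\pi_\ell) = 0$ for $j \neq i$. So $\Omega(\pi_\ell) = 1$, which makes $\pi_\ell$ irreducible and hence prime. Different labels give nonassociate primes. Finally, every $\nu_j$ vanishes on $p_i/\prod_\ell \pi_\ell^{e(\ell)}$, so this quotient is a unit.
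\end{proof}

\subsection*{The UFD}
When a label has several parents, two tentative factors of $p_i$ must later acquire a common divisor. They therefore cannot be comaximal, and we use indeterminates in place of algebraic numbers. The ring below can be viewed as a many-variable version of the ring $A[x,q/x]$ of \cite{DM}, defined all at once.

\begin{theorem} \label{t:BuildUFD}
For every settled schedule, there is a computable UFD $A \supseteq \Z$ in which each $p_i$ is a unit times $\prod_{\ell \in L_i} \pi_\ell^{e(\ell)}$ for pairwise nonassociate primes $\pi_\ell$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the ring of Laurent polynomials over $\Q$ in indeterminates $X_{i,s,\ell}$, where $i \leq s$ and $\ell \in L_{i,s}$. It is a computable UFD. Its units are the {\em terms}, that is, the nonzero rational multiples of monomials. Define homomorphisms $\nu_i$ from the group of terms to $\Z^{L_i}$ by
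\[
\nu_i(c) = v_{p_i}(c)\,\mathbf{e} \ \text{ for } c \in \Q^\times, \qquad
\nu_i(X_{j,s,\ell}) = \begin{cases} \lambda_{i,s}(\delta_\ell) & \text{if } j = i, \\ 0 & \text{otherwise.} \end{cases}
\]
For each pair $w = (i,\ell)$ with $\ell \in L_i$, and each nonzero $f \in \Lambda$, let $w(f)$ be the least $\ell$-coordinate of $\nu_i(g)$ as $g$ ranges over the terms of $f$. Let $w(0) = \infty$. Then $w$ is a valuation, namely the Gauss extension of $e(\ell)v_{p_i}$ with the given weights on the indeterminates. For $f \neq 0$, only finitely many $w(f)$ are nonzero. Let
\[
A = \{f \in \Lambda : w(f) \geq 0 \text{ for all } w\}.
\]

This is a subring containing $\Z$, and we claim that it is c.e. We have $f \in A$ exactly when $\nu_i(g) \geq 0$ for all $i$ and all terms $g$ of $f$. From $g$ we can compute a finite set of $i$ outside of which $\nu_i(g) = 0$. For each $i$ in this set, Lemma \ref{l:Limit}(1) lets us compute $s$ and $\mathbf{u}$ with $\nu_i(g) = \lambda_{i,s}(\mathbf{u})$. By Lemma \ref{l:Limit}(2), the condition $\nu_i(g) \geq 0$ is then $\Sigma^0_1$. This proves the claim.

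For $w = (i,\ell)$, let $\pi_w = X_{i,s,\ell}$, where $s$ is so large that $\lambda_{i,s}$ is restriction. Then $w(\pi_w) = 1$, and all of our other valuations vanish on $\pi_w$. Hence $\pi_wA = \{f \in A : w(f) > 0\}$, and the $\pi_w$ are pairwise nonassociate primes of $A$. For nonzero $f \in \Lambda$, put $f^\circ = f/\prod_w \pi_w^{w(f)}$, so that every $w$ vanishes on $f^\circ$. If $g$ is a term, then $g^\circ$ is a unit of $A$. If $h$ is prime in $\Lambda$, then $h^\circ A = h\Lambda \cap A$, so $h^\circ$ is prime in $A$. Given a nonzero $f \in A$, write $f = gh_1 \cdots h_n$ with $g$ a term and each $h_j$ prime in $\Lambda$. Then
\[
f = g^\circ h_1^\circ \cdots h_n^\circ \prod_w \pi_w^{w(f)}
\]
is a unit times a product of primes of $A$. So $A$ is a UFD. Taking $f = p_i$, for which $n = 0$, gives the stated factorization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Main}]
The conditions are necessary by Proposition \ref{p:Nec}. They are sufficient by Proposition \ref{p:Sched}, together with Theorem \ref{t:BuildUFD} for (1) and Theorem \ref{t:BuildEuclid} for (2). It remains only to recall that every Euclidean domain is a PID.
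\end{proof}

Schedules that fail to settle are also useful. In the next result, an index for a ring specifies its underlying set, its operations, and its elements $0$ and $1$.

\begin{corollary} \label{c:Index}
The set of indices of computable UFDs is $\Pi^0_4$-complete, and so is the set of indices of computable PIDs.
\end{corollary}

\begin{proof}
Being an index of an integral domain is $\Pi^0_2$. A domain is a UFD exactly when every nonzero nonunit is a product of primes, which is $\Pi^0_4$. A UFD is a PID exactly when every ideal with two generators is principal, which is $\Pi^0_2$.

Let $Z$ be $\Pi^0_4$. Finiteness of $\Sigma^0_2$ sets is $\Sigma^0_3$-complete (relativize \cite[Theorem IV.3.2]{Soare}). So there are uniformly $\Sigma^0_2$ sets $W_{z,i}$ such that $z \in Z$ if and only if $W_{z,i}$ is finite for every $i$. Uniformly in $z$, form a simple schedule in which $(1,1)$ is always present and is the parent of every new label, and in which $L_i = \{(1,1)\} \cup \{(1,n+2) : n \in W_{z,i}\}$. Build the ring $A$ of real algebraic numbers from this schedule. If $z \in Z$, then the schedule is settled and $A$ is Euclidean.

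If $z \notin Z$, then some $L_i$ is infinite. For $\ell \in L_i$, the eventual value of $w_{i,s,\ell}$ is a valuation $w_\ell$ that is nonnegative on $A$ and positive on $p_i$. Suppose that $A$ is a UFD. Then two of these valuations, say $w_\ell$ and $w_k$, are positive on the same prime factor $\pi$ of $p_i$. By the Chinese Remainder Theorem, choose $x \in A$ with $w_\ell(x) = 1$ and $w_k(x) = 0$. Lemma \ref{l:GCD} gives $\theta$ with $\theta A = xA + \pi A$. Then $w_\ell(\theta) > 0$ and $w_k(\theta) = 0$, so $\theta$ is a divisor of $\pi$ that is neither a unit nor an associate of $\pi$. This is a contradiction.
\end{proof}

\section{Restricting the Ring} \label{s:Lim}

We now prove Theorem \ref{t:Limits}, beginning with Euclidean functions. The point is that a Euclidean function bounds the number of times that a factorization of $p_i$ can be undone.

\begin{proposition} \label{p:Upper}
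If a computable domain has a computable Euclidean function $\varphi$, then its set of primes is $\omega$-c.e. If $\varphi$ is monotone, then this set is $\Pi^0_1$.
\end{proposition}

\begin{proof}
As in \cite{Samuel}, let $\varphi^*(a) = \min\{\varphi(ac) : c \neq 0\}$. Suppose that $a = xy \neq 0$. If $y$ is a unit, then $\varphi^*(x) = \varphi^*(a)$. If not, choose $c$ with $\varphi(ac) = \varphi^*(a)$. Since $ac \nmid x$, some $q$ satisfies $\varphi(x - qac) < \varphi(ac)$, and hence $\varphi^*(x) < \varphi^*(a)$. The ring is a PID, so a nonzero $a$ fails to be prime exactly when it is a unit or
\[
(\exists x,y)[a = xy \wedge \varphi^*(x) < \varphi^*(a) \wedge \varphi^*(y) < \varphi^*(a)].
\]
If $\varphi$ is monotone, then $\varphi^* = \varphi$ and this condition is $\Sigma^0_1$.

In general, let $\varphi_s(a)$ be the least value of $\varphi(ac)$, where $c$ is $1$ or a nonzero element among the first $s$ elements of the ring. At stage $s$, guess that $a$ is prime unless the first $s$ elements include an inverse of $a$, or include $x,y$ with $a = xy$ and $\varphi_s(x),\varphi_s(y) < \varphi_s(a)$. The value $\varphi_s(a)$ drops at most $\varphi(a)$ times, and between drops the guess can change only from yes to no. So the guess changes at most $2\varphi(a)+1$ times. Once $\varphi_s(a) = \varphi^*(a)$, every negative guess is correct. If $a$ is not prime, then the guess is eventually negative.
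\end{proof}

\begin{proposition} \label{p:Lower}
If $Q$ is $\omega$-c.e., then $Q = P(A)$ for a computable domain $A$ of real algebraic numbers with a computable Euclidean function. If $Q$ is $\Pi^0_1$, then this function can be chosen to be monotone.
\end{proposition}

\begin{proof}
Fix a computable approximation $g(i,s)$ to $Q$, with $g(i,s) = 1$ for $s \leq i$, that changes at most $h(i)$ times, where $h$ is computable. If $Q$ is $\Pi^0_1$, we take $h(i) = 1$. Let $n(i,s)$ be the number of changes through stage $s$. Let $L_{i,s}$ be $\{(1,1)\}$ if $g(i,s) = 1$ and $\{(1,1),(1,2)\}$ otherwise, with $(1,1)$ the parent of each new label. This schedule is simple and settled, so the ring $A$ of Theorem \ref{t:BuildEuclid} has $P(A) = Q$.

Call a nonzero $x \in A$ {\em ready} at $s$ if $x \in A_s$ and $w(x) = 0$ for all $w \in V_s$ lying over the $p_i$ with $i > s$. This condition is decidable, it persists once it holds, and it holds for large $s$. Let $\sigma(x)$ be the first stage at which $x$ is ready. For $s \geq \sigma(x)$, put
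\[
\Phi_s(x) = \sum_{i \leq s} 2^{h(i)-n(i,s)} \sum_{\ell \in L_{i,s}} w_{i,s,\ell}(x).
\]
When the approximation at $i$ changes, the power of $2$ is halved and the inner sum at most doubles. Otherwise neither changes. The new summand at $i = s+1$ is $0$. Hence $\Phi_{s+1}(x) \leq \Phi_s(x)$. Define the computable function $\varphi(x) = \Phi_{\sigma(x)}(x)$.

Let $a,b \in A$ be nonzero with $b \nmid a$, and treat $(a,b)$ at a stage $s \geq \sigma(b)$. By Lemma \ref{l:GCD}, we have $0 \leq w(\theta_s) \leq w(b)$ for all $w \in V_{s+1}$. Thus $\theta_s$ is ready at $s+1$, and since $\theta_s \notin K_s$, we get $\sigma(\theta_s) = s+1$. Because $b \nmid a$, we have $w(\theta_s) < w(b)$ for some $w \in V_{s+1}$. This $w$ lies over some $p_i$ with $i \leq s$, as $b$ is ready at $s$. Therefore
\[
\varphi(\theta_s) = \Phi_{s+1}(\theta_s) < \Phi_{s+1}(b) \leq \varphi(b).
\]
Since $\theta_s = a - qb$ for some $q \in A$, the function $\varphi$ is Euclidean.

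If $Q$ is $\Pi^0_1$, then the only possible change is from one label to two, and it exactly doubles the inner sum. So $\Phi_s(x)$ does not depend on $s$. Hence $\varphi(xy) = \varphi(x) + \varphi(y)$, and $\varphi$ is monotone.
\end{proof}

We finish with subrings of number fields. Recall that every ring $A$ between $\OO_K$ and $K$ has the form $\OO_{K,S} = \{x : v(x) \geq 0 \text{ for all } v \notin S\}$, where $S$ is the set of places that are negative somewhere on $A$. The nonzero prime ideals of $\OO_{K,S}$ correspond to the places outside $S$, so
\begin{equation} \label{e:Count}
p_i \text{ is prime in } \OO_{K,S} \Longleftrightarrow \sum_{v \notin S} v(p_i) = 1.
\end{equation}

\begin{proposition} \label{p:NumberField}
A set $Q$ is $P(A)$ for a computable UFD $A$ that embeds in a number field if and only if $Q$ is d.c.e.
\end{proposition}

\begin{proof}
Let $A$ be such a UFD, with field of fractions $K$. Since $A$ is integrally closed, it contains $\OO_K$, and so $A = \OO_{K,S}$ for some $S$. Fix $\gamma \in A$ with $K = \Q(\gamma)$. We can compute the image in $K$ of any $x \in A$ by searching for a relation $nx = h(\gamma)$ with $n \in \N^+$ and $h \in \Z[X]$. Hence $S$ is c.e. It follows that the set of $i$ for which the sum in \eqref{e:Count} is at most $1$ is c.e., as is the set of $i$ for which it is $0$. Their difference is $P(A)$.

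For the converse, let $F_1,F_2,F_3$ be cubic fields defined by $X^3-X-1$, $X^3+X+1$, and $X^3+2X+1$. Their discriminants $-23$, $-31$, and $-59$ are pairwise coprime, so $K = F_1 \otimes F_2 \otimes F_3$ is a field. Fix a prime $p$. Since the discriminants are squarefree, each $F_j \otimes \Q_p$ either is the unramified cubic extension of $\Q_p$ or has $\Q_p$ as a direct factor. In particular, $K$ has an unramified place over $p$. Two of the three algebras fall under the same alternative, and their tensor product has at least three direct factors. So $K$ has at least three places over $p$.

Every ideal class contains infinitely many prime ideals \cite[Section VII.13]{Neukirch}. We can therefore fix a finite set $S_0$ of places that represents every class, and whose members lie over distinct rational primes that are unramified in $K$. Then $\OO_{K,S}$ is a PID whenever $S \supseteq S_0$. Over each $p_i$ there remain at least two places outside $S_0$, and among them we can compute an unramified one $w_i$.

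Let $Q = Y_1 \setminus Y_2$ with $Y_1$ and $Y_2$ c.e. Let $S$ consist of $S_0$, the places other than $w_i$ over $p_i$ for each $i \in Y_1$, and all places over $p_i$ for each $i \in Y_2$. Then $S$ is c.e., so $\OO_{K,S}$ is a c.e.\ subring of $K$. It is a PID, and \eqref{e:Count} gives $P(\OO_{K,S}) = Q$.
\end{proof}

Propositions \ref{p:Upper} and \ref{p:Lower} give parts (1) and (2) of Theorem \ref{t:Limits}, and Proposition \ref{p:NumberField} gives part (3).

\end{document}
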